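# Polynomial-time homology of K(ℤ,1) from the identity 3 − 2 = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krčál, Matoušek and Sergeraert proved that the standard simplicial model of $K(\mathbb Z,1)$ has polynomial-time homology. We give a short, self-contained proof by a closed formula, built from the transfers to the subgroups of index 2 and 3. The proof needs no discrete Morse theory. It also gives more: the running time is polynomial even when the dimension is part of the input.

## 1. The theorem

The $k$-simplices of $K(\mathbb Z,1)$ are the integer sequences $[a_1|\cdots|a_k]$. We use the usual homogeneous coordinates: for $x=(x_0,\dots,x_k)\in\mathbb Z^{k+1}$, put
$$[x]=[x_0,\dots,x_k]:=[\,x_1-x_0\,|\cdots|\,x_k-x_{k-1}\,].$$
Arithmetic on tuples is coordinatewise, so $[x+r]=[x]$ for $r\in\mathbb Z$. The face operator $\partial_i$ deletes $x_i$, and the degeneracy $s_i$ repeats it. These operators and the change of coordinates are computable in polynomial time.

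Let $C$ be the normalized chain complex over $\mathbb Z$. Thus $[x]=0$ in $C$ if two consecutive coordinates are equal, and $d=\sum_i(-1)^i\partial_i$. There is only one vertex, so $d=0$ on $C_1$. A chain is encoded as a list of simplices and coefficients, with all integers in binary. The *width* of $[x]$ is $\max_i x_i-\min_i x_i$.

Let $E\subset C$ be spanned by $[0]$ and $[0,1]$. This is the chain complex of the circle. Let $g:E\to C$ be the inclusion, and define $f:C\to E$ by
$$f[0]=[0],\qquad f[x_0,x_1]=(x_1-x_0)\cdot[0,1],\qquad f=0\ \text{ in degrees}\ \ge2 .$$
Both are chain maps, and $fg=1$.

**Theorem.** *There is a homomorphism $h:C_*\to C_{*+1}$ such that*
$$dh+hd=1-gf,\qquad fh=0,\qquad hg=0,\qquad hh=0 .$$
*The maps $f,g,h$ can be evaluated in time polynomial in the bit length of the input chain, by one algorithm and with one polynomial for all dimensions. If $\sigma$ is a nondegenerate $k$-simplex of width $w\ge1$, then $h\sigma$ has $O(k^5\log^4(2w))$ terms, with an absolute implied constant.*

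In the language of [KMS], $(f,g,h)$ is a reduction from $C$ to $E$, and it equips $K(\mathbb Z,1)$ with *polynomial-time homology*.

### Previous results

Eilenberg and Mac Lane [EM, §14] contracted $C$ onto $E$. Their homotopy sends $[0,a]$ to a sum of about $|a|$ simplices, so it takes exponential time.

The main result of Krčál, Matoušek and Sergeraert [KMS] is a reduction that runs in polynomial time for each *fixed* dimension. It is a key input to the polynomial-time computation of homotopy groups and Postnikov systems in [ČKMVW]. I know of no other proof of it.

Their proof first converts discrete vector fields into reductions. It then builds a "bubblesort" field and a "bit-chipping" field. The second is analysed through a classification of moves into fourteen cases, followed by an induction over those cases. This bounds the number of simplices reached from a $k$-simplex of bit length $n$ by $O_k(n^{2k})$. The authors indicate examples where at least $(n/k^2)^k$ are reached.

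### What is new

Formula (4) below replaces both vector fields, their analysis, and the conversion theorem. Its verification reduces to Pascal's rule. The bound is also stronger, since neither the exponent nor the constant depends on $k$. We construct the reduction directly, so we do not address the question in [KMS] of whether better *vector fields* exist.

The idea is as follows. The transfer $T_m$ shrinks simplices by a factor $m$, and the dilation $D_m$ stretches them back. The composite $D_mT_m$ is homotopic to multiplication by $m$. Hence the identity is homotopic to $D_3T_3-D_2T_2$, which reduces the problem to two smaller instances. Transfers commute, so iterating produces only the scales $2^i3^j$. Only $O(\log^2(2w))$ of these lie below the width $w$.

The ingredients are classical:

- the transfer and its use with coprime indices [Br, III.9–10];
- the prism operator [Ha, proof of Theorem 2.10];
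- the substitution $h\mapsto hdh$, which enforces $hh=0$ [LS].

In related work, Fujiwara and Manning [FM] use transfer to large covers to fill real cycles on tori. Efficient integral fillings of particular cycles on circles and tori appear in [BF, BH]. Everything we use is proved below.

## 2. Dilation and transfer

For tuples $x,y\in\mathbb Z^{k+1}$, define the prism
$$\Pi(y,x)=\sum_{i=0}^k(-1)^i\,[y_0,\dots,y_i,x_i,\dots,x_k].$$
It satisfies
$$d\,\Pi(y,x)+\sum_{j=0}^k(-1)^j\,\Pi(\partial_jy,\partial_jx)=[x]-[y],\tag{1}$$
where the sum is omitted if $k=0$. Indeed, in the boundary of the $i$th term, the faces deleting $y_j$ with $j<i$ or $x_j$ with $j>i$ cancel against the sum. The faces deleting $y_i$ or $x_i$ telescope over $i$ to $[x]-[y]$.

For $m\ge1$, define
$$D_m[x]=[mx],\qquad
T_m[x]=\sum_{r=0}^{m-1}\Big[\Big\lfloor \frac{x+r}{m}\Big\rfloor\Big],\qquad
P_m[x]=\sum_{r=0}^{m-1}\Pi\Big(m\Big\lfloor \frac{x+r}{m}\Big\rfloor,\ x+r\Big).$$
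In both sums the summand depends only on $r$ modulo $m$, so translating $x$ just permutes the summands. If $x_j=x_{j+1}$, every simplex on the right-hand sides is degenerate. So all three maps are well defined on $C$.

The maps $D_m$ and $T_m$ commute with deleting a coordinate, so they are chain maps. They satisfy
$$D_mD_l=D_{lm},\qquad T_lT_m=T_{lm}.\tag{2}$$
The second identity holds because
$$\Big\lfloor\frac{\lfloor (x+r)/m\rfloor+s}{l}\Big\rfloor=\Big\lfloor\frac{x+r+ms}{lm}\Big\rfloor ,$$
and $r+ms$ runs once through $0,\dots,lm-1$ for $0\le r<m$ and $0\le s<l$.

Write $U_m=D_mT_m$. Summing (1) over $r$ gives $dP_m+P_md=m\cdot 1-U_m$. Therefore $P:=P_3-P_2$ satisfies
$$dP+Pd=1+U_2-U_3.\tag{3}$$

Next we show that $T_m\sigma$ stabilizes as $m$ grows. Let $A\subset C$ be the subcomplex spanned by the simplices of width at most 1.

**Lemma 1.** *There is a chain map $R:C\to A$, equal to the identity on $A$, such that for every simplex $\sigma$ of positive dimension and width $w$,*
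$$T_m\sigma=R\sigma\quad\text{for all } m\ge w,\qquad\qquad T_mR\sigma=R\sigma\quad\text{for all } m\ge1 .$$
*In every dimension, $T_m(1-R)\sigma=0$ once $m$ is at least the width of $\sigma$.*

*Proof.* Let $\sigma=[x]$ have positive dimension, and translate so that $\min x=0$ and $\max x=w$. Let $\chi_t(x)$ be the tuple whose $i$th coordinate is 1 if $x_i\ge t$ and 0 otherwise. Define
$$R\sigma=\sum_{t=1}^{w}[\chi_t(x)],$$
and let $R$ be the identity on $C_0$. Then $R$ maps into $A$ and fixes $A$.

If $m\ge w$ and $0\le r<m$, then $0\le x_i+r<2m$, so $\lfloor(x+r)/m\rfloor=\chi_{m-r}(x)$. For $t>w$ the simplex $[\chi_t(x)]=[0,\dots,0]$ is degenerate. Hence $T_m\sigma=R\sigma$. The case $w=1$ shows that every $T_m$ fixes $A$ in positive degrees, so $T_mR\sigma=R\sigma$. The last assertion follows, since $1-R=0$ on $C_0$.

Finally, if $\dim\sigma\ge2$ and $m\ge w$, then $dR\sigma=dT_m\sigma=T_md\sigma=Rd\sigma$. In lower dimensions both sides vanish. ∎

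## 3. The homotopy

Put $c_{ij}=(-1)^i\binom{i+j}{i}$ for $i,j\ge0$, and define
$$\boxed{\;H=\sum_{i,j\ge0}c_{ij}\;D_{2^i3^j}\;P\;T_{2^i3^j}\,(1-R).\;}\tag{4}$$
By Lemma 1, on a simplex of width $w$ only the finitely many terms with $2^i3^j<w$ can be nonzero.

**Lemma 2.** $dH+Hd=1-R$.

*Proof.* Set $c_{ij}=0$ if $i<0$ or $j<0$. The maps $D_m$, $T_m$ and $R$ commute with $d$. By (2) and (3),
$$D_m(dP+Pd)T_m=U_m+U_{2m}-U_{3m}.$$
Therefore
$$\begin{aligned}
dH+Hd&=\sum_{i,j\ge0}c_{ij}\,\big(U_{2^i3^j}+U_{2^{i+1}3^j}-U_{2^i3^{j+1}}\big)(1-R)\\
&=\sum_{i,j\ge0}\big(c_{ij}+c_{i-1,j}-c_{i,j-1}\big)\,U_{2^i3^j}(1-R).
\end{aligned}$$
The regrouping is valid because $U_m(1-R)$ kills any given chain for all large $m$. By Pascal's rule, $c_{ij}+c_{i-1,j}-c_{i,j-1}=0$ unless $i=j=0$. The remaining term is $U_1(1-R)=1-R$. ∎

We have now contracted $C$ onto $A$, which has rank at most 2 in each degree. Two routine steps give $h$.

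**From $A$ to the circle.** For $k\ge1$, the group $A_k$ has basis
$$\alpha_k=[0,1,0,1,\dots],\qquad \beta_k=[1,0,1,0,\dots].$$
Their inner faces are degenerate, so for $k\ge2$,
$$d\alpha_k=\beta_{k-1}+(-1)^k\alpha_{k-1},\qquad d\beta_k=\alpha_{k-1}+(-1)^k\beta_{k-1}.$$
Define $B$ on $A$ by $B\beta_k=\alpha_{k+1}$, $B\alpha_k=0$ and $B[0]=0$. Then $dB+Bd$ fixes $\alpha_k$ and $\beta_k$ for $k\ge2$, kills $[0]$ and $\alpha_1$, and sends $\beta_1$ to $\beta_1+\alpha_1$. Writing $\pi=gf$, this says that $dB+Bd=1-\pi$ on $A$.

For $a>0$ we have $R[0,a]=a\alpha_1$ and $R[a,0]=a\beta_1$, so $\pi R=\pi$. Hence the map
$$G:=H+BR$$
satisfies
$$dG+Gd=(1-R)+(1-\pi)R=1-\pi.\tag{5}$$

**The side conditions.** The map $G$ kills $[0]$ and $[0,1]$, so $Gg=0$. Its image lies in degrees at least 2, so $fG=0$. Define
$$h:=G\,d\,G.$$
Then $fh=0$ and $hg=0$. From (5) and $d\pi=0$ we get $dGd=d$, so
$$dh+hd=dGdG+GdGd=dG+Gd=1-\pi .$$
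From (5) and $\pi G=G\pi=0$ we get $dG^2=G-GdG=G^2d$. Thus
$$hh=G(dG^2)dG=G^3ddG=0.$$
This proves all the identities in the Theorem.

## 4. Running time

The sum defining $T_m$ has $m$ summands, but few of them are distinct.

**Lemma 3.** *For a $k$-simplex $\sigma$, the chain $T_m\sigma$ has at most $k+1$ terms, with coefficients at most $m$. It can be computed in time polynomial in the bit lengths of $\sigma$ and $m$.*

*Proof.* Write $\sigma=[x]$ with $x_0=0$. As $r$ increases from $0$ to $m-1$, the value $\lfloor(x_i+r)/m\rfloor$ can change only when $r$ reaches $r_i=(-x_i)\bmod m$. The numbers $r_0=0,r_1,\dots,r_k$ are therefore the left endpoints of at most $k+1$ intervals that partition $\{0,\dots,m-1\}$, and the summand is constant on each interval. Sort the $r_i$, evaluate the summand once per interval, and multiply it by the length of the interval. ∎

Let $\sigma$ be a nondegenerate $k$-simplex of width $w$, with $k\ge1$, and put $\ell=\log_2(2w)$. Since $w\le\sum|a_i|$, both $k$ and $\ell$ are at most linear in the bit length of $\sigma$. Lemma 1 gives $R\sigma=T_w\sigma$ and
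$$G\sigma=BT_w\sigma+\sum_{m=2^i3^j<w}c_{ij}\,D_mP\,(T_m\sigma-T_w\sigma).$$
We evaluate this expression as written, using Lemma 3.

- **Number of terms.** There are at most $\ell^2$ pairs $(i,j)$. Each chain $T_m\sigma-T_w\sigma$ has at most $2(k+1)$ terms. The map $P$ turns a term into at most $5(k+1)$ terms, while $D_m$ and $B$ turn it into at most one. The total is $O(k^2\ell^2)$.
- **Coefficients.** The $c_{ij}$ are computed from Pascal's triangle, and $|c_{ij}|\le2^{i+j}<w$. Before equal terms are collected, every coefficient has absolute value at most $w^2$.
- **Widths.** The simplices in $T_m\sigma-T_w\sigma$ have width at most $w/m+1$. The map $P$ adds at most 2 to the width, and $D_m$ multiplies it by $m$. So all output widths are at most $w+3m\le4w$.

Thus $G\sigma$ is computed in time polynomial in $k$ and $\ell$. By linearity, $G$ is computable in polynomial time on arbitrary chains, uniformly in the dimension. The same is clear for $d$, $f$ and $g$, so it holds for $h=GdG$.

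Finally, $dG\sigma$ has $O(k^3\ell^2)$ terms, each a $k$-simplex of width at most $4w$. Applying $G$ again gives $O(k^5\ell^4)$ terms in $h\sigma$. This completes the proof of the Theorem. ∎
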